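\documentclass[10pt,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newenvironment{stmt}[2]
{\par\vspace*{5pt}\noindent\textsc{#1} \itshape(#2) }
{~\hfill$\diamond$\par\vspace*{3pt}}

\begin{document}

\title{An Elementary Proof of Consistency for One-Bit Distributed Detection with Ordered Transmissions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a sensor network adopts the decision of the one node whose local statistic is largest in modulus. Braca, Marano and Matta~\cite{BMM} proved that this one-bit detector is asymptotically consistent, even when the number of sensors is random and depends on the data. Their main theorem says that the selected statistic behaves like the sample maximum under one hypothesis and like the sample minimum under the other. Its proof rests on extreme value theory.

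We prove that theorem by a single union bound, taken at the level where the geometric mean of the two tail probabilities is the reciprocal of the nominal network size. No limit law for extremes is used, and the domain-of-attraction hypothesis turns out to be unnecessary. The other theorems of~\cite{BMM} also receive short, self-contained proofs. As an application, we show that the zero-threshold detector stays consistent under uniform clock offsets of any size.
\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{adio} transmissions account for much of the energy spent by a wireless sensor network, so it is natural to ask how few of them a reliable decision requires. With the ordered transmissions of Blum and Sadler~\cite{BlumSadler}, a node waits less when its measurement is more informative, and the fusion center can stop listening early at no cost in error probability.

Braca, Marano and Matta~\cite{BMM} (see also~\cite{BMM12}) stop after the first message, which carries one bit. They show that the errors can still be controlled in a large network, provided that the right tail of the local statistic prevails under one hypothesis and the left tail under the other. The purpose of this paper is to derive their conclusion directly from that property of the tails.

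\subsection{Related work \& motivations}

The central result of~\cite{BMM} is its Theorem~1, which compares the largest sample with the most negative one. The proof brackets the random network size between two deterministic values and rescales both extremes by the constants of an extreme value limit law. It then imports a step from the proof of a theorem of Resnick, and ends with separate arguments for the Gumbel and Fr\'echet laws. Consistency is deduced through a limit theorem for maxima of random index~\cite{BN,Galambos}, where the two laws are again treated separately. The comparison of the extremes, however, is unchanged by every odd, strictly increasing transformation of the samples, while membership in a domain of attraction is not. This suggests that limit laws can be avoided.

We keep the bracketing from~\cite{BMM} and replace everything that follows it by a deterministic level that separates the two extremes. Separating two maxima by a level is a familiar device. The closest use we know is by Baudry, Russac and Kaufmann~\cite[Sect.~2.1]{BRK}, for two samples of deterministic size with polynomial or exponential tails. Our choice of level needs no model for the tails, and leaves enough room on both sides to absorb an arbitrary dependence of the network size on the data.

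To attain a prescribed nonzero false alarm probability, a limit has to be computed. We do this in a lemma that is a version of the random-index theorem of Barndorff-Nielsen~\cite{BN}, written for general levels in the manner of~\cite{LLR}, and we prove it in full. The asymptotic independence used there is the mixing idea of R\'enyi~\cite{Renyi}; see~\cite{DR} for its role in limit theorems with random indices.

\subsection{Main results \& organization}

The main contribution is the proof of Theorem~1, which uses only the intermediate value theorem and the union bound. Consistency at threshold zero can be read off its conclusion. The Corollary and Theorems~2 and~3 recover the remaining results of~\cite{BMM}. Each of our theorems contains the one with the same number there.

Sect.~\ref{sec:state} fixes the model, and Sect.~\ref{sec:theory} states the results. Two applications appear in Sect.~\ref{sec:appl}, followed by a summary in Sect.~\ref{sec:concl}. The appendices contain the proofs of the theorems and of the lemma.

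\section{Problem statement}
\label{sec:state}

\subsection{Preliminaries}

Under each of two hypotheses $\cH_0$ and $\cH_1$, the observations $X_1,X_2,\dots$ are independent and identically distributed (iid). Their density under $\cH_j$ is $f_j$, and $\Pr_j$, $\E_j$ denote probability and expectation. Sensor $i$ computes a real statistic $Z_i=T(X_i)$, and $Z$ stands for a generic $Z_i$.

Throughout, $Z$ has no atoms, except possibly at the origin. This covers the standing assumption of~\cite{BMM} that $Z$ has a density, and also the censored statistics in the examples of that paper.

\subsection{Detector design}

\begin{stmt}{Definition 1}{Transmission policy~\cite{BMM}}
In a modulus ordered (MO) network, sensor $i$ is scheduled to fire at time $1/|Z_i|$, and the first sensor to fire decides for all. The network is called $\ell$-MO when $T=\log(f_1/f_0)$.
\end{stmt}

For $n$ sensors, put
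\[
\cM_n^+=\max_{k\le n}Z_k,\qquad \cM_n^-=\max_{k\le n}(-Z_k).
\]
The statistic of largest modulus is
\begin{equation}
\cM_n=\begin{cases}
\cM_n^+ & \text{if } \cM_n^+\ge\cM_n^-,\\
-\cM_n^- & \text{otherwise.}
\end{cases}
\label{eq:M}
\end{equation}
All three quantities are set to zero when $n=0$.

The number of sensors is a random integer $N=N_\nu\ge0$, indexed by an integer parameter $\nu$ and defined on the same probability space as the observations. It may depend on them in any way. The network decides $\cH_1$ when $\cM_N\ge\gamma_\nu$, for a deterministic threshold $\gamma_\nu$. The false alarm and miss probabilities are therefore
\[
\alpha_\nu=\Pr_0(\cM_N\ge\gamma_\nu),\qquad
\beta_\nu=\Pr_1(\cM_N<\gamma_\nu).
\]

\section{Asymptotic analysis}
\label{sec:theory}

Limits are taken as $\nu\to\infty$ unless another variable is indicated.

\subsection{Relevant background}

For $x\ge0$, and under the hypothesis in force, write
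\[
p(x)=\Pr(Z>x),\qquad q(x)=\Pr(Z<-x).
\]
Both functions are continuous and nonincreasing on $[0,\infty)$.

\begin{stmt}{Definition 2}{Tail dominance}
$Z$ is right-tail dominant if $p(x)/q(x)\to\infty$ as $x\to\infty$. It is left-tail dominant if $-Z$ is right-tail dominant.
\end{stmt}

The hypotheses of~\cite[Theorem~1]{BMM} are the following.
\begin{itemize}
\item[$i)$] Under both hypotheses, $p(x)>0$ and $q(x)>0$ for all $x\ge0$.
\item[$ii)$] There are constants $a_\nu^\pm>0$ and $b_\nu^\pm$, and Gumbel or Fr\'echet distribution functions $G^\pm$, such that for all $x$
\begin{align*}
\Pr_1(\cM_\nu^+\le a_\nu^+x+b_\nu^+)&\to G^+(x),\\
\Pr_0(\cM_\nu^-\le a_\nu^-x+b_\nu^-)&\to G^-(x).
\end{align*}
\item[$iii)$] Under $\cH_j$, $N/\nu$ converges in probability to a random variable $R_j$ with values in $(0,\infty)$.
\item[$iv)$] $Z$ is right-tail dominant under $\cH_1$ and left-tail dominant under $\cH_0$.
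\end{itemize}
By $iii)$, the event $N=0$ has vanishing probability and does not affect any limit below.

The next lemma is used only for the Corollary and for part~$ii)$ of Theorem~2. Theorem~1 does not depend on it.

\begin{stmt}{Lemma}{Random number of variables}
Let $Y_1,Y_2,\dots$ be iid, and let $N/\nu\to R$ in probability, where $0<R<\infty$. If real numbers $u_\nu$ satisfy $\Pr(Y_1\le u_\nu)^\nu\to g\in[0,1]$, then
\[
\Pr(Y_k\le u_\nu\text{ for all }k\le N)\to\E(g^R).
\]
\end{stmt}
\noindent{\em Proof:} See Appendix~\ref{app:lemma}.

\subsection{Detection asymptotic properties}

Among $\nu$ samples, on average $\nu p(t)$ lie above $t$ and $\nu q(t)$ lie below $-t$. Choose $t$ so that the product of these two numbers is one. Under $\cH_1$ their ratio diverges, so the first tends to infinity and the second to zero. With high probability, then, some sample exceeds $t$ and none falls below $-t$. Multiplying the number of samples by a bounded factor changes neither fact, which is why a random $N$ does no harm.

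\begin{stmt}{Theorem 1}{Asymptotics of the MO statistic}
Under $i)$, $iii)$ and $iv)$,
\begin{align}
\Pr_1(\cM_N=\cM_N^+>0)&\to1,\label{eq:main1}\\
\Pr_0(\cM_N=-\cM_N^-<0)&\to1.\label{eq:main0}
\end{align}
In particular, the following limits hold in probability:
\begin{align*}
\cM_N/\cM_N^+&\to1,& \cM_N-\cM_N^+&\to0 &&\text{under }\cH_1,\\
\cM_N/\cM_N^-&\to-1,& \cM_N+\cM_N^-&\to0 &&\text{under }\cH_0.
\end{align*}
\end{stmt}
\noindent{\em Proof:} See Appendix~\ref{app:th1}.

\vspace*{3pt}
When the extremes do have limit laws, the detection statistic inherits them.

\begin{stmt}{Corollary}{Limit laws}
Under $i)$--$iv)$, for every $x$,
\begin{align*}
\Pr_1(\cM_N\le a_\nu^+x+b_\nu^+)&\to H^+(x),\\
\Pr_0(\cM_N\le a_\nu^-x-b_\nu^-)&\to H^-(x),
\end{align*}
where $H^+(x)=\E_1\big(G^+(x)^{R_1}\big)$ and $H^-(x)=1-\E_0\big(G^-(-x)^{R_0}\big)$.
\end{stmt}
\noindent{\em Proof:} By~(\ref{eq:main1}), replacing $\cM_N$ with $\cM_N^+$ changes the first probability by $o(1)$, and the Lemma applies with $Y_k=Z_k$ and $g=G^+(x)$. By~(\ref{eq:main0}), the second probability is $\Pr_0(\cM_N^-\ge u_\nu)+o(1)$, where $u_\nu=b_\nu^--a_\nu^-x$. Since only the origin can be an atom, $\Pr_0(\cM_N^-=u_\nu)\le\Pr_0(\cM_N^-=0)\to0$. Now apply the Lemma with $Y_k=-Z_k$ and $g=G^-(-x)$.~\hfill$\bullet$

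\vspace*{3pt}
Fix a target false alarm level $\alpha\in(0,1)$. The map $g\mapsto\E_0(g^{R_0})$ is continuous and strictly increasing from $[0,1]$ onto itself, so exactly one $\widetilde\alpha\in(0,1)$ satisfies $\E_0(\widetilde\alpha^{R_0})=\alpha$. The two threshold designs of~\cite{BMM} are instances of one condition involving this number.

\begin{stmt}{Theorem 2}{MO consistency}
Assume $i)$, $iii)$ and $iv)$.

\noindent Part $i)$. If $\gamma_\nu=0$, then $\alpha_\nu+\beta_\nu\to0$.

\noindent Part $ii)$. We have $\alpha_\nu\to\alpha$ and $\beta_\nu\to0$ whenever
\begin{equation}
\Pr_0(Z\ge\gamma_\nu)^\nu\to\widetilde\alpha.
\label{eq:cond}
\end{equation}
This condition is met by
\begin{equation}
\gamma_\nu=F_0^{-1}\big(1-\widetilde\alpha^{1/\nu}\big),
\label{eq:quantile}
\end{equation}
where $F_0$ is the distribution function of $Z$ under $\cH_0$. If hypothesis $ii)$ holds, it is also met by
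\begin{equation}
\gamma_\nu=a_\nu^-\gamma-b_\nu^-,\quad\text{where } 1-H^-(\gamma)=\alpha.
\label{eq:linear}
\end{equation}
\end{stmt}
\noindent{\em Proof:} See Appendix~\ref{app:th2}.

\vspace*{3pt}
The last result concerns the shift-in-mean model
\begin{equation}
f_0(x)=\phi(x+\theta_0),\qquad f_1(x)=\phi(x-\theta_1),
\label{eq:shift}
\end{equation}
with $\phi$ an even, everywhere positive density, $\theta_0\ge0$ and $\theta_1>0$. We include it for completeness. The ingredients of its proof (symmetry, a change of measure and a Chernoff bound) are those of~\cite{BMM}.

\begin{stmt}{Theorem 3}{$\ell$-MO properties}
Let an $\ell$-MO network for model~(\ref{eq:shift}) satisfy $i)$ and $iii)$. Then it satisfies $iv)$, so Theorems~1 and~2 hold for it. If $N$ is also independent of the observations, then $\beta_\nu\le e^{\gamma_\nu}$.
\end{stmt}
\noindent{\em Proof:} See Appendix~\ref{app:th3}.

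\section{Applications}
\label{sec:appl}

Since Theorem~1 no longer requires $ii)$, it can be applied without identifying a domain of attraction. We assume $iii)$ in both examples.

\subsection{Gaussian observations}

Take $T(x)=x$, and let $X_i$ be Gaussian with variance $\sigma^2$ and mean $\theta_1>0$ under $\cH_1$, or mean $-\theta_0<0$ under $\cH_0$. Integrating $f_1(y)=e^{2\theta_1y/\sigma^2}f_1(-y)$ over $y>x$ gives $p(x)\ge e^{2\theta_1x/\sigma^2}q(x)$ under $\cH_1$. In the same way, $q(x)\ge e^{2\theta_0x/\sigma^2}p(x)$ under $\cH_0$. Thus $i)$ and $iv)$ hold, and the zero-threshold detector is consistent.

\subsection{Resilience to clock offset}

In~\cite[Sect.~IV-E]{BMM}, sensor $i$ fires at time $1/|Z_i|+U_i$, with an offset $U_i$ uniform on $(-\Delta/2,\Delta/2)$. The authors study the Gaussian zero-threshold detector numerically, and leave open whether some $\Delta$ destroys consistency. We show that none does, for any model satisfying $i)$ and $iv)$. We take the offsets to be iid and independent of the observations.

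Put $V_i=U_i+\Delta/2$ and
\[
Z_i'=\frac{Z_i}{1+V_i|Z_i|}.
\]
Then $Z_i'$ has the sign of $Z_i$, and $1/|Z_i'|=1/|Z_i|+U_i+\Delta/2$. At threshold zero, the network with offsets thus makes the same decision as a synchronized MO network with the iid statistics $Z_i'$. Given $V_i$, the map $Z_i\mapsto Z_i'$ is odd and strictly increasing, so $Z_i'$ has no atom away from the origin. For $x>0$ its two tails are
\begin{align*}
\widehat p(x)&=\E\Big[p\Big(\frac{x}{1-xV_1}\Big);\ xV_1<1\Big],\\
\widehat q(x)&=\E\Big[q\Big(\frac{x}{1-xV_1}\Big);\ xV_1<1\Big].
\end{align*}
Both are positive, because $\Pr(xV_1<1)>0$. Under $\cH_1$,
\[
\frac{\widehat q(x)}{\widehat p(x)}\le\sup_{y\ge x}\frac{q(y)}{p(y)}\to0
\qquad(x\to\infty),
\]
and under $\cH_0$ the same holds with the tails exchanged. The proof of Theorem~1 uses no other property of the statistics, so it applies to the $Z_i'$. Hence $\alpha_\nu+\beta_\nu\to0$ for every fixed $\Delta$. We do not address the companion question of~\cite{BMM}, on how $\Delta$ affects the rate of convergence.

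\section{Summary}
\label{sec:concl}

Under tail dominance, one deterministic level separates the moduli of the two sample extremes with high probability, simultaneously for all network sizes comparable to $\nu$. This proves the main theorem of~\cite{BMM} and the consistency of the zero-threshold detector without extreme value theory. The same argument covers uniform clock offsets. A nonzero false alarm level requires just one more fact, the limit law of a geometric waiting time taken jointly with the network size.

\appendices

\section{Proof of Theorem 1}
\label{app:th1}

Work under $\cH_1$. The product $pq$ is continuous, positive and nonincreasing, and tends to zero. So for all large $\nu$ there is $t=t_\nu\ge0$ with
\[
p(t)\,q(t)=\nu^{-2},
\]
and $t_\nu\to\infty$. Put $c=c_\nu=(p(t)/q(t))^{1/4}$. Then
\[
\nu p(t)=c^2,\qquad \nu q(t)=c^{-2},
\]
and $c\to\infty$ by $iv)$. Consider three events:
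\begin{itemize}
\item[(a)] $N/\nu\notin[1/c,c]$;
\item[(b)] none of the first $\lceil\nu/c\rceil$ samples $Z_k$ exceeds $t$;
\item[(c)] at least one of the first $\lfloor c\nu\rfloor$ samples is below $-t$.
\end{itemize}
If none of them occurs, then $\cM_N^-\le t<\cM_N^+$, and~(\ref{eq:M}) gives $\cM_N=\cM_N^+>0$. Event~(b) has probability at most $e^{-p(t)\nu/c}=e^{-c}$, and event~(c) at most $c\nu q(t)=1/c$. Therefore
\begin{multline*}
1-\Pr_1(\cM_N^-\le t<\cM_N^+)\\
\le\Pr_1\big(N/\nu\notin[1/c,c]\big)+e^{-c}+1/c.
\end{multline*}
The right side tends to zero, since $c\to\infty$ and $N/\nu\to R_1\in(0,\infty)$ in probability. This proves~(\ref{eq:main1}).

Under $\cH_0$, the same argument applied to $-Z_k$ gives a level $t\ge0$ such that $\cM_N^+\le t<\cM_N^-$ with probability tending to one. This proves~(\ref{eq:main0}). On the events in~(\ref{eq:main1}) and~(\ref{eq:main0}), the ratios and differences in the statement are equal to their claimed limits.~\hfill$\bullet$

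\section{Proof of the Lemma}
\label{app:lemma}

Let $\rho_\nu=\Pr(Y_1\le u_\nu)$ and $\tau_\nu=\inf\{k\ge1:Y_k>u_\nu\}$. We need the limit of $\Pr(\tau_\nu>N)$. For each $r>0$,
\[
\Pr(\tau_\nu>r\nu)=\rho_\nu^{\lfloor r\nu\rfloor}\to g^r.
\]
If $g=0$ or $g=1$, then $\tau_\nu/\nu$ tends in probability to $0$ or to $\infty$, respectively, and the claim follows from $0<R<\infty$. Assume from now on that $0<g<1$.

We show that $\tau_\nu/\nu$ is asymptotically independent of $R$. Fix $r,s>0$, and set $B=\{R\le s\}$ and
\[
C_\nu=\{Y_k\le u_\nu\text{ whenever }\sqrt\nu<k\le r\nu\}.
\]
The events $C_\nu$ and $\{\tau_\nu>r\nu\}$ can differ only when $\tau_\nu\le\sqrt\nu$, which has probability $1-\rho_\nu^{\lfloor\sqrt\nu\rfloor}\to0$.

Along any increasing sequence $\nu_i$ with $\sqrt{\nu_{i+1}}\ge r\nu_i$, the events $C_{\nu_i}$ involve disjoint sets of samples. Their centered indicators are thus orthogonal in $L^2$ and have norm at most one. Bessel's inequality, applied to the indicator of $B$, gives
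\[
\sum_i\big(\Pr(C_{\nu_i}\cap B)-\Pr(C_{\nu_i})\Pr(B)\big)^2\le\Pr(B).
\]
Every infinite set of indices contains such a sequence, so $\Pr(C_\nu\cap B)-\Pr(C_\nu)\Pr(B)\to0$. Consequently
\[
\Pr(\tau_\nu/\nu>r,\ R\le s)\to g^r\,\Pr(R\le s).
\]

This says that $(\tau_\nu/\nu,R)$ converges in distribution to $(W,R)$, where $W$ is independent of $R$ and exponential, with $\Pr(W>r)=g^r$. Adding a term that vanishes in probability preserves a limit in distribution (Slutsky's theorem), so
\[
\frac{\tau_\nu-N}{\nu}=\Big(\frac{\tau_\nu}{\nu}-R\Big)+\Big(R-\frac N\nu\Big)
\]
converges in distribution to $W-R$. This variable has no atoms, whence $\Pr(\tau_\nu>N)\to\Pr(W>R)=\E(g^R)$.~\hfill$\bullet$

\section{Proof of Theorem 2}
\label{app:th2}

By Theorem~1, $\Pr_0(\cM_N\ge0)\to0$ and $\Pr_1(\cM_N<0)\to0$. This is part~$i)$.

Assume~(\ref{eq:cond}). From~(\ref{eq:main0}), and from the Lemma with $Y_k=-Z_k$ and $u_\nu=-\gamma_\nu$,
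\[
\alpha_\nu=\Pr_0(\cM_N^-\le-\gamma_\nu)+o(1)\to\E_0(\widetilde\alpha^{R_0})=\alpha.
\]
Since $\Pr_0(Z\ge0)^\nu\to0<\widetilde\alpha$, condition~(\ref{eq:cond}) forces $\gamma_\nu<0$ for large $\nu$. Then $\beta_\nu\le\Pr_1(\cM_N<0)\to0$.

It remains to check the two designs. For large $\nu$ we have $1-\widetilde\alpha^{1/\nu}<\Pr_0(Z<0)$, so the quantile~(\ref{eq:quantile}) is negative and $F_0$ is continuous at it. Hence $\Pr_0(Z\ge\gamma_\nu)^\nu=\widetilde\alpha$. In~(\ref{eq:linear}), the equation for $\gamma$ means that $G^-(-\gamma)=\widetilde\alpha$, and hypothesis $ii)$ gives
\[
\Pr_0(Z\ge\gamma_\nu)^\nu=\Pr_0(\cM_\nu^-\le b_\nu^--a_\nu^-\gamma)\to\widetilde\alpha.
\]
Both designs therefore satisfy~(\ref{eq:cond}).~\hfill$\bullet$

\section{Proof of Theorem 3}
\label{app:th3}

The reflection $x\mapsto\theta_1-\theta_0-x$ exchanges $f_0$ and $f_1$, and so changes the sign of $T$. Hence the law of $Z$ under $\cH_0$ is the law of $-Z$ under $\cH_1$. Since $e^Z$ is the likelihood ratio,
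\begin{align*}
\Pr_1(Z<-x)&=\E_0(e^Z;\,Z<-x)\\
&\le e^{-x}\,\Pr_0(Z<-x)=e^{-x}\,\Pr_1(Z>x).
\end{align*}
Together with the symmetry, this gives $iv)$.

For every bounded measurable $\psi$, the same two facts yield
\[
\E_1\big(e^{-Z}\psi(|Z|)\big)=\E_0\,\psi(|Z|)=\E_1\,\psi(|Z|),
\]
that is, $\E_1\big(e^{-Z}\,\big|\,|Z|\big)=1$. Let $N$ be independent of the observations, and condition on $N$ and on all the moduli $|Z_k|$. Almost surely, either this forces $\cM_N=0$, or it determines the unique index $k\le N$ of largest modulus, for which $\cM_N=Z_k$. By independence, the conditional mean of $e^{-\cM_N}$ is one in both cases. Markov's inequality now gives $\beta_\nu\le e^{\gamma_\nu}\E_1(e^{-\cM_N})=e^{\gamma_\nu}$.~\hfill$\bullet$

\end{document}
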